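\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF JOINT BAYESIAN VARIABLE\\[2pt]
AND DAG SELECTION CONSISTENCY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Cao and Lee (2021) study a high-dimensional regression whose covariates follow a Gaussian directed acyclic graph (DAG) model. Their main theorem says that the posterior probability of the true variables and the true DAG tends to one. We give a short, self-contained proof. The response is treated as one more vertex, and a single moment inequality for the posterior odds at a vertex yields the theorem, with known or unknown noise variance. The proof reaches the original threshold for the edge probability under weaker sparsity and signal conditions. Three of the original hyperparameter conditions have to be made precise, and we show by examples that the theorem is false under their literal reading.
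\end{quotation}

\section{Introduction}

When a regression has many more covariates than observations, one often wants to learn both which covariates affect the response and how the covariates depend on each other. A Bayesian answer is a posterior distribution on pairs consisting of a set of variables and a graph. The procedure has strong selection consistency if the posterior probability of the true pair tends to one.

Each half of this problem has its own literature. For variable selection, Narisetty and He (2014) prove consistency with shrinking and diffusing priors, and Castillo, Schmidt-Hieber and van der Vaart (2015) do so with Laplace slabs. Yang, Wainwright and Jordan (2016) work with a $g$-prior, and remark that independent Gaussian priors would require much longer proofs. Rossell (2022) bounds expected posterior probabilities by integrating the tails of Bayes factors, with separate estimates for overfitted and underfitted models. For DAGs with a known ordering, Cao, Khare and Ghosh (2019) analyze the DAG-Wishart priors of Ben-David et al.\ (2016). Lee, Lee and Lin (2019) weaken the conditions by changing to an empirical prior and a fractional likelihood, and by arguing one vertex at a time.

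For the joint problem, Peterson, Stingo and Vannucci (2016) link the variables to an unknown graph through a Markov random field (MRF) prior. Cao and Lee (2021), cited below as CL, combine such a prior with a Gaussian slab and a DAG-Wishart prior. Their main result is strong selection consistency when the edge probability is $O(p^{-\alpha_1})$ with $\alpha_1>2$ (CL, Theorem 4, and Corollary 1 for unknown variance).

In this paper, we derive that result from one inequality (Proposition \ref{prop:moment}). Roughly, for every $t<1$, each wrongly included or omitted regressor multiplies the $t$th moment of the posterior odds by at most the $t$th power of its prior inclusion odds. The binomial theorem then sums over all models. Three features keep the proof short.
\begin{itemize}
\item The response and the $p$ covariates are handled by the same argument.
\item After the variables common to a candidate model and the true model are projected out, one chi-square variable controls overfitting and underfitting together.
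\item The prior enters as extra rows of the data matrix, so that no expansion of the marginal likelihood is needed.
\end{itemize}
We use no result of CL. The only nonelementary input is the standard bound on the singular values of a Gaussian matrix. (We have not seen the supplement that contains CL's proofs, so our comparisons concern their statements.)

The individual tools are known. The reduction to vertexwise regressions is used by Lee, Lee and Lin (2019). Fractional powers appear in the consistency proofs of Walker (2004) and Martin, Mess and Walker (2017), and Rahnama Rad (2009) applies Chernoff's method to differences of projections. Writing a ridge penalty as extra data goes back at least to Marquardt (1970). Our division into small and large models follows Yang, Wainwright and Jordan (2016), and the large ones are removed by the usual change of measure, as in Barron, Schervish and Wasserman (1999). Our contribution is the way these tools are combined.

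The statement itself needs some care. Read literally, CL's assumptions put no lower bound on the edge probability, leave the constant in the variable penalty arbitrary, and let the shape parameters vary freely with the DAG. Each of these freedoms makes the theorem false. We therefore state the three conditions precisely, in a form that includes the natural choices. We also show that CL's posterior ratio consistency, asserted for all $\alpha_1>0$, can fail when $\alpha_1<2$.

Section \ref{sec:prelim} recalls Gaussian DAG models and their priors, and Section \ref{sec:model} gives the hierarchical model. Section \ref{sec:results} contains the assumptions, the results and the examples, and Section \ref{sec:disc} is a brief discussion. The proofs are in the Supplementary Materials at the end of the paper.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $a_n\asymp b_n$ means $c\le a_n/b_n\le C$. Constants and $o(1)$ terms are uniform over vertices and models, and inequalities are asserted for all large $n$.

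\subsection{Gaussian DAG Models}

A DAG $\DD$ on $\{1,\dots,p\}$ with the known ordering is specified by its parent sets $pa_j(\DD)\subseteq\{j+1,\dots,p\}$, of sizes $\nu_j(\DD)$. The associated model consists of the laws $N_p(0,(LD^{-1}L^T)^{-1})$, where $D$ is positive diagonal and $L$ is unit lower triangular, with $L_{ij}=0$ for $i>j$ unless $i\in pa_j(\DD)$.

Let $X$ have $n$ independent rows with such a law, and let $x_1,\dots,x_p$ be its columns. For $w=(w_i)_{i>j}$ write $Xw=\sum_{i>j}w_ix_i$. The model is equivalent to the regressions
\[
x_j\mid x_{j+1},\dots,x_p\sim N_n(Xw^{(j)},D_{jj}I_n),\qquad w^{(j)}=-(L_{ij})_{i>j}.
\]

\subsection{DAG-Wishart Distribution}

Let $U$ be positive definite and let $\alpha_j(\DD)>\nu_j(\DD)+2$. The DAG-Wishart density of $(L,D)$ is proportional to
\[
\exp\{-\tfrac12\operatorname{tr}(LD^{-1}L^TU)\}\prod_{j=1}^p D_{jj}^{-\alpha_j(\DD)/2}.
\]
Let $U^{(j)}$ be the submatrix of $U$ indexed by $j,\dots,p$, and put
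\begin{equation}\label{eq:g}
g_j(w)=(1,-w^T)\,U^{(j)}\,(1,-w^T)^T,\qquad u_j(S)=\min_{\supp w\subseteq S}g_j(w).
\end{equation}
The trace equals $\sum_jg_j(w^{(j)})/D_{jj}$, so the pairs $(w^{(j)},D_{jj})$ are independent. Write $S=pa_j(\DD)$ and $\kappa_j=\{\alpha_j(\DD)-\nu_j(\DD)\}/2-1$. Completing the square gives
\begin{equation}\label{eq:nig}
D_{jj}\sim IG\big(\kappa_j,\,u_j(S)/2\big),\qquad
\pi(w^{(j)}\mid D_{jj}=v)\propto e^{-g_j(w^{(j)})/(2v)}\ \text{ on }\mathbb R^S .
\end{equation}
We take $\kappa_j=\kappa_j(S)$ to depend on $\DD$ only through $S$. This is part of Assumption \ref{as:5} below.

\section{Model Specification}\label{sec:model}

We identify the variable indicator $\gamma\in\{0,1\}^p$ with its support, and write $G$ for the symmetric adjacency matrix of $\DD$. In the model of CL, $X$ follows the Gaussian DAG model with a DAG-Wishart prior, and
\begin{gather*}
Y\mid X,\beta_\gamma\sim N_n(X_\gamma\beta_\gamma,\sigma^2I_n),\qquad
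\beta_\gamma\mid\gamma\sim N_{|\gamma|}(0,\tau^2\sigma^2I),\\
\pi(\DD)\propto\prod_{j=1}^{p}q^{\nu_j(\DD)}(1-q)^{p-j-\nu_j(\DD)}\,\Ind\{\nu_j(\DD)<R\},\\
\pi(\gamma\mid\DD)\propto\exp(-a|\gamma|+b\,\gamma^TG\gamma)\,\Ind\{|\gamma|<R\}.
\end{gather*}
Here $a,\tau>0$, $b\ge0$, $0<q<1$ and $R\le p$. The variance $\sigma^2$ is either known or has an $IG(a_0,b_0)$ prior with fixed $a_0,b_0>0$.

Now regard $x_0=Y$ as a vertex $0$ with parent set $\gamma$. Define $g_0$ and $u_0$ by \eqref{eq:g} with
\[
U^{(0)}=\operatorname{diag}(2b_0,\tau^{-2},\dots,\tau^{-2}).
\]
The prior of $(\beta_\gamma,\sigma^2)$ is then exactly \eqref{eq:nig} with $\kappa_0=a_0$. If $\sigma^2$ is known, we put $b_0=1$ and replace the inverse-gamma law by a point mass. In either case, let $H_{j,S}$ be the prior of the variance at vertex $j$ with parent set $S$.

For $0\le j\le p$ and $S\subseteq\{j+1,\dots,p\}$, define
\[
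Q_j(S)=\min_{\supp w\subseteq S}\big\{\|x_j-Xw\|^2+g_j(w)\big\},\qquad
\Delta_j(S)=\frac{\det(U^{(j)}_{SS}+X_S^TX_S)}{\det U^{(j)}_{SS}},
\]
with $\Delta_j(\emptyset)=1$. Integrating out $w$ gives the marginal likelihood of the $j$th regression,
\begin{equation}\label{eq:mix}
m_j(S)=\Delta_j(S)^{-1/2}\int(2\pi v)^{-n/2}\exp\Big\{-\frac{Q_j(S)-u_j(S)}{2v}\Big\}H_{j,S}(dv).
\end{equation}
For fixed $x_{j+1},\dots,x_p$, this is a probability density in $x_j$. When $H_{j,S}$ is inverse-gamma, with $\kappa=\kappa_j(S)$,
\begin{equation}\label{eq:closed}
m_j(S)=\frac{\Gamma(n/2+\kappa)\,u_j(S)^{\kappa}}{\pi^{n/2}\,\Gamma(\kappa)}\;\Delta_j(S)^{-1/2}\,Q_j(S)^{-n/2-\kappa}.
\end{equation}
The prior cost of one parent is $\lambda_0=a$ at vertex $0$, and $\lambda_j=\log\{(1-q)/q\}$ at a vertex $j\ge1$.

\begin{lemma}\label{lem:post}
Put $S_0=\gamma$ and $S_j=pa_j(\DD)$ for $j\ge1$. Then
\[
\pi(\gamma,\DD\mid Y,X)\propto h(\gamma,\DD)\prod_{j=0}^pe^{-\lambda_j|S_j|}\,m_j(S_j)\,\Ind\{|S_j|<R\},
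\qquad\text{where } |\log h|\le bR^2 .
\]
\end{lemma}

\section{Joint Selection Consistency}\label{sec:results}

Let $p=p_n$. The rows of $X$ are drawn independently from $N_p(0,\Omega_0^{-1})$, where $\Omega_0=L_0D_0^{-1}L_0^T$, and $Y\mid X\sim N_n(X\beta_0,\sigma_0^2I_n)$. Here $\sigma_0>0$ is fixed, and $\sigma=\sigma_0$ when the variance is known. The supports of $\beta_0$ and $L_0$ define $\gamma_0$ and $\DD_0$. Probabilities and expectations refer to this true model.

Let $d$ be the largest number of nonzero entries in a column of $L_0$, and let $s$ be the smallest magnitude of a nonzero off-diagonal entry. Let $\rho_1$ and $\rho_2$ be the smallest and largest magnitudes of the nonzero entries of $\beta_0$. An empty minimum is $\infty$ and an empty maximum is $0$. Put $K_0=\max(d,|\gamma_0|+1)$, $T_0=\gamma_0$, and $T_j=pa_j(\DD_0)$ for $j\ge1$.

We compare each assumption with those of CL. The three points at which their wording must be made precise are marked (P1)--(P3).

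\begin{assumption}\label{as:1}
The eigenvalues of $\Omega_0$ lie in $[\epsilon_0,\epsilon_0^{-1}]$ for a constant $\epsilon_0>0$.
\end{assumption}
\noindent This is CL's Assumption 1.

\begin{assumption}\label{as:2}
$n\le p^C$, $K_0\log p=o(n)$ and $\log p=o\big(n\min(s^2,\rho_1^2)\big)$.
\end{assumption}
\noindent CL require $K_0^2\log p=o(n)$, $d\log p=o(ns^2)$ and $\log n\log p=o(n\rho_1^2)$, which are stronger. Their conditions $R\asymp n/\log n$ and $R\le p$ give $n\le p^C$.

\begin{assumption}\label{as:3}
$c\le\tau^2\le p^C$, $\rho_2^2\le C\tau^2\log p$, $bR^2=o(\log p)$ and $a\asymp\log p$. In addition,
\begin{equation}\tag{P1}
\liminf a/\log p>1 .
\end{equation}
\end{assumption}
\noindent CL take $\tau^2\asymp\sqrt{\log p}$ and $\rho_2^2=o(\log p)$, with the same condition on $bR^2$. They write $a\sim\alpha_1\log p$, which gives (P1) for $\alpha_1>2$ under the usual meaning of $\sim$. However, they define $\sim$ only up to constants.

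\begin{assumption}\label{as:4}
$R\ge K_0$ and $q=O(p^{-\alpha_1})$ for a constant $\alpha_1>2$. In addition,
\begin{equation}\tag{P2}
\log(1/q)=o\big(\min(ns^2,\,n/d)\big).
\end{equation}
\end{assumption}
\noindent CL's choice $R\asymp n/\log n$ gives $R\ge K_0$. Under their Assumption 2, (P2) holds whenever $q\ge p^{-Cd}$, and in particular when $q\asymp p^{-\alpha_1}$. They state only the upper bound on $q$.

\begin{assumption}\label{as:5}
The eigenvalues of $U$ lie in $[c,C]$, and $0<\kappa_j\le\bar\kappa$ for a constant $\bar\kappa$. In addition, for $j\ge1$,
\begin{equation}\tag{P3}
\kappa_j\text{ depends only on }pa_j(\DD),\quad\text{and}\quad\kappa_j(S)\le p^{o(1)}\kappa_j(T_j)\text{ for all }S.
\end{equation}
\end{assumption}
\noindent The first sentence is CL's Assumption 5. Condition (P3) holds whenever $\alpha_j(\DD)-\nu_j(\DD)$ does not depend on $\DD$, as in their choice $\alpha_j(\DD)=\nu_j(\DD)+10$.

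All results in the next two subsections hold both for known $\sigma^2$ and for $\sigma^2\sim IG(a_0,b_0)$.

\subsection{Posterior ratio consistency}

Define the odds of a parent set $S$ at vertex $j$ against the true one by
\[
B_j(S)=e^{-\lambda_j(|S|-|T_j|)}\,\frac{m_j(S)}{m_j(T_j)} .
\]
The following inequality is the core of the paper. The symbol $\triangle$ denotes symmetric difference.

\begin{proposition}\label{prop:moment}
Under Assumptions \ref{as:1}--\ref{as:5}, there are events $\EE=\EE_n$, with probability tending to one, such that for each fixed $t\in(0,1)$,
\[
\E\big[\Ind_{\EE}\,B_j(S)^t\big]\le\exp\big\{-(t-o(1))\,\lambda_j\,|S\triangle T_j|\big\},
\]
uniformly over $0\le j\le p$ and $S\ne T_j$.
\end{proposition}

Its first consequence is that the true pair is eventually the posterior mode. This gives CL's Theorems 1--3 in the range $\alpha_1>2$.

\begin{theorem}\label{thm:ratio}
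Under Assumptions \ref{as:1}--\ref{as:5}, the quantities
\[
\max_{(\gamma,\DD)\ne(\gamma_0,\DD_0)}\frac{\pi(\gamma,\DD\mid Y,X)}{\pi(\gamma_0,\DD_0\mid Y,X)}
\qquad\text{and}\qquad
\max_{\gamma\ne\gamma_0}\,\max_{\DD:\,\pi(\DD)>0}\frac{\pi(\gamma,\DD\mid Y,X)}{\pi(\gamma_0,\DD\mid Y,X)}
\]
tend to zero in probability.
\end{theorem}

\subsection{Strong selection consistency}

The main result is CL's Theorem 4 together with their Corollary 1. We obtain it with a polynomial rate.

\begin{theorem}\label{thm:strong}
Under Assumptions \ref{as:1}--\ref{as:5}, there is a constant $\epsilon>0$ such that
\[
1-\pi(\gamma_0,\DD_0\mid Y,X)=O_P(p^{-\epsilon}).
\]
In particular, $\pi(\gamma_0,\DD_0\mid Y,X)\to1$ in probability.
\end{theorem}

\subsection{Behavior of the posterior without (P1)--(P3)}

The examples below are not needed for the theorems. They show that none of (P1)--(P3) can simply be omitted, and that the threshold $2$ cannot be lowered. Start from the setting
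\begin{gather*}
p=\lceil e^{\sqrt n}\rceil,\quad R=\lfloor n/\log n\rfloor,\quad \Omega_0=U=I_p,\quad\beta_0=0,\quad\sigma=\sigma_0=1,\\
\tau^2=\sqrt{\log p},\quad a=3\log p,\quad b=0,\quad q=p^{-3},\quad\kappa_j\equiv1 .
\end{gather*}

\begin{proposition}\label{prop:examples}
After any one of the following changes, the first maximum in Theorem \ref{thm:ratio} tends to infinity in probability:
\begin{enumerate}
\item[(a)] $a=\frac12\log p$;
\item[(b)] $q=e^{-n^2}$ and $(L_0)_{21}=1$;
\item[(c)] $\kappa_1(\emptyset)=e^{-n}$;
\item[(d)] for all $j$, $\kappa_j$ equals a sufficiently small constant $\kappa'$ at $\DD_0$, and equals $1$ at every other DAG;
\item[(e)] $q=p^{-\alpha_1}$ with $0<\alpha_1<2$.
\end{enumerate}
\end{proposition}

Examples (a)--(d) satisfy the literal hypotheses of CL's Theorem 4 with $\alpha_1=3$. Example (a) violates (P1), (b) violates (P2), and (c) and (d) each violate one half of (P3). Example (e) satisfies the hypotheses of CL's Theorems 1 and 3, so those theorems also need a restriction on $\alpha_1$.

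\section{Discussion}\label{sec:disc}

The proof explains the two thresholds by counting. There are $p$ variables, each with cost about $e^{-ta}$, and fewer than $p^2$ edges, each with cost about $q^t$. Since $t$ can be taken close to one, it is enough that $a$ exceed $\log p$, and $\log(1/q)$ exceed $2\log p$, by a fixed factor. The truncation level $R$ is used only to bound the MRF interaction, so for $b=0$ one may take $R=p$. We have not treated the boundary case $\alpha_1=2$, or interactions for which $bR^2$ is not $o(\log p)$.

\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S1. Proofs of Lemma \ref{lem:post} and Theorems \ref{thm:ratio} and \ref{thm:strong}}

\begin{proof}[Proof of Lemma \ref{lem:post}]
Given $(\gamma,\DD)$, both the likelihood and the parameter prior factor over the vertices. Hence the marginal likelihood is $\prod_jm_j(S_j)$. Let $N(\DD)$ be the normalizing constant of $\pi(\gamma\mid\DD)$, and let $N_*$ be its value at $b=0$, which does not depend on $\DD$. The formula holds with $h=e^{b\gamma^TG\gamma}N_*/N(\DD)$. For $|\gamma|<R$ we have $0\le\gamma^TG\gamma\le R^2$, so both $e^{b\gamma^TG\gamma}$ and $N(\DD)/N_*$ lie in $[1,e^{bR^2}]$.
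\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ratio} and \ref{thm:strong}]
By (P1) and $\alpha_1>2$, we can fix $t<1$ and $\epsilon>0$ so that the bound in Proposition \ref{prop:moment} is at most $p^{-(1+2\epsilon)|S\triangle T_0|}$ for $j=0$, and at most $p^{-(2+2\epsilon)|S\triangle T_j|}$ for $j\ge1$. Put $F_j=\sum_{S\ne T_j}B_j(S)$ and $F=\sum_jF_j$. Since $x\mapsto x^t$ is subadditive, the binomial theorem gives
\[
\E[\Ind_\EE F^t]\le\big\{(1+p^{-1-2\epsilon})^p-1\big\}+p\big\{(1+p^{-2-2\epsilon})^p-1\big\}=O(p^{-2\epsilon}).
\]
Thus $F=O_P(p^{-2\epsilon})$. The true pair has positive prior probability because $R\ge K_0$. By Lemma \ref{lem:post} and $bR^2=o(\log p)$,
\[
\sum_{(\gamma,\DD)\ne(\gamma_0,\DD_0)}\frac{\pi(\gamma,\DD\mid Y,X)}{\pi(\gamma_0,\DD_0\mid Y,X)}
\le e^{2bR^2}\Big\{\prod_{j=0}^p(1+F_j)-1\Big\}\le e^{2bR^2}(e^F-1)=O_P(p^{-\epsilon}).
\]
This sum bounds both $1-\pi(\gamma_0,\DD_0\mid Y,X)$ and the first maximum in Theorem \ref{thm:ratio}. The second maximum is at most $e^{2bR^2}F_0$.
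\end{proof}

\subsection*{S2. Proof of Proposition \ref{prop:moment}}

Fix a vertex $j$ and drop the subscript $j$ from $T,\lambda,g,u,Q,\Delta,m,B$. The true regression at this vertex is
\[
x_j=X\theta+\sigma z,\qquad \supp\theta=T,
\]
where $z\sim N_n(0,I_n)$ is independent of $x_{j+1},\dots,x_p$. In this proof $\sigma$ denotes the true noise level at vertex $j$. For $j\ge1$, Assumption \ref{as:1} gives $\epsilon_0\le\sigma^2\le\epsilon_0^{-1}$ and $\|\theta\|\le\epsilon_0^{-1}$, so $g(\theta)\le C$. For $j=0$, we have $g(\theta)\le2b_0+|\gamma_0|\rho_2^2/\tau^2$. Thus at every vertex the eigenvalues of $U^{(j)}$ lie in $[p^{-C},C]$, and
\begin{equation}\label{eq:basic}
\begin{gathered}
\sigma^2\asymp1,\qquad u(S)\asymp1,\qquad g(\theta)\le CK_0\log p=o(n),\\
\lambda\ge\log p,\qquad |T|\lambda=o(n),\qquad \lambda=o\big(n\min_{i\in T}\theta_i^2\big).
\end{gathered}
\end{equation}
For $S\ne T$, write $k=|S\setminus T|$ and $\ell=|T\setminus S|$, so that $B(S)=e^{-\lambda(k-\ell)}m(S)/m(T)$.

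\paragraph{The event $\EE$.}
Choose integers $K$ with $K/K_0\to\infty$ and $K\log p=o(n)$. For an $n\times r$ standard Gaussian matrix with $r\le n$, all singular values lie within $\sqrt r+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Apply this, after whitening, to every nonempty set of at most $2K$ columns of $Z=(x_0,\dots,x_p)$, with $x^2=8K\log(p+1)$. There are at most $(p+1)^{2K}$ such sets. Hence, on an event $\EE$ with probability tending to one,
\[
\|Z\omega\|^2=(1+o(1))\,\E\|Z\omega\|^2\quad\text{uniformly over }\omega\text{ with }|\supp\omega|\le2K .
\]
On $\EE$ we have $\|x_i\|^2\le Cn$ for $i\ge1$, and
\begin{align}
\|Xw\|^2&\ge cn\|w\|^2&&\text{if }|\supp w|<2K,\label{eq:re}\\
Q(A)&=(1+o(1))\,n\sigma^2&&\text{if }T\subseteq A\text{ and }|A|<2K,\label{eq:Q}\\
1\le\Delta(A\cup\{i\})/\Delta(A)&\le p^C&&\text{for all }A\text{ and }i.\label{eq:det}
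\end{align}
For \eqref{eq:Q}, the lower bound holds because $\E\|x_j-Xw\|^2\ge n\sigma^2$ for every $w$, and the upper bound follows by taking $w=\theta$. The ratio in \eqref{eq:det}, for $i\notin A$, is a Schur complement of $U^{(j)}+X^TX$ divided by the same Schur complement of $U^{(j)}$. The numerator is at least the denominator and at most $U^{(j)}_{ii}+\|x_i\|^2$. The denominator is at least $p^{-C}$.

\paragraph{Reduction to a constant shape.}
Let $j\ge1$, and let $\bar m(S)$ be \eqref{eq:closed} with $\kappa=\bar\kappa$. Uniformly in $0<\kappa\le\bar\kappa$, we have $\Gamma(n/2+\kappa)\asymp n^\kappa\Gamma(n/2)$ and $1/\Gamma(\kappa)\asymp\kappa$. Therefore
\begin{equation}\label{eq:shape}
m(S)\asymp\kappa_j(S)\,\{Q(S)/n\}^{\bar\kappa-\kappa_j(S)}\,\bar m(S).
\end{equation}
On $\EE$, $Q(S)\le Q(\emptyset)\le Cn$ and $Q(T)\ge cn$. So (P3) gives $m(S)/m(T)\le p^{o(1)}\bar m(S)/\bar m(T)$. The factor $p^{o(1)}$ is absorbed in the claimed bound, because $\lambda(k+\ell)\ge\log p$. We may thus assume that the shape is a fixed constant $\kappa$, as it already is for $j=0$.

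\paragraph{Large models: $|S|>K$.}
Let $f=(2\pi\sigma^2)^{-n/2}e^{-\|z\|^2/2}$ be the true conditional density of $x_j$, evaluated at the data. We have $Q(T)\le\sigma^2\|z\|^2+g(\theta)$. Hence, for $\sigma^2\le v\le(1+1/n)\sigma^2$, the integrand in \eqref{eq:mix} for the set $T$ is at least
\[
f\exp\{-1/2-g(\theta)/(2\sigma^2)\}.
\]
This interval has $H_{j,T}$-mass at least $c/n$. With \eqref{eq:basic} and \eqref{eq:det}, we get $m(T)\ge p^{-CK_0}f$ on $\EE$.

Since $m(S)$ is a conditional density of $x_j$, we have $\E\{m(S)/f\}=1$. Jensen's inequality gives
\[
\E[\Ind_\EE B(S)^t]\le e^{-t\lambda(k-\ell)}p^{CK_0}.
\]
This is the claimed bound, because $\ell\le K_0=o(k)$ and $\lambda\ge\log p$.

\paragraph{Small models: $|S|\le K$.}
We work on $\EE$ until the final display. Write $U^{(j)}=W^TW$, where $W$ is square with columns $W_j,\dots,W_p$. Append $W_i$ below $x_i$ to form $\tilde x_i$, and define $\tilde X$ accordingly. Let $P_J$ be the orthogonal projection onto the span of $\{\tilde x_i:i\in J\}$. Then $Q(J)=\|(I-P_J)\tilde x_j\|^2$, and
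\[
\tilde x_j=\tilde X\theta+\sigma\tilde z+e,\qquad
\tilde z=\begin{pmatrix}z\\0\end{pmatrix},\qquad
e=\begin{pmatrix}0\\W(1,-\theta^T)^T\end{pmatrix},\qquad\|e\|^2=g(\theta).
\]
Put $A=S\cup T$, so that $|A|<2K$, and define
\[
\Pi=P_A-P_{S\cap T},\qquad \chi=\|\Pi\tilde z\|^2,\qquad \xi=\|\Pi(\tilde z+e/\sigma)\|.
\]
The projection $\Pi$ has rank $k+\ell$ and depends only on $x_{j+1},\dots,x_p$. By \eqref{eq:re},
\[
\|\Pi e\|^2\le\|P_Ae\|^2\le\frac{\|\tilde X_A^Te\|^2}{cn}\le\frac{C\,\|U^{(j)}\|\,g(\theta)}{n}=o(1),
\]
so $\xi\le\sqrt\chi+1$.

Let $M$ be a constant to be chosen, and put $\mu^2=M\ell\lambda$ with $\mu\ge0$. By \eqref{eq:basic} and \eqref{eq:re}, we have $\mu^2=o(n)$ and
\[
\|(P_A-P_S)\tilde X\theta\|^2=\|(I-P_S)\tilde X\theta\|^2\ge cn\sum_{i\in T\setminus S}\theta_i^2\ge\sigma^2\mu^2 .
\]
Also $(P_A-P_T)\tilde X\theta=0$, and the ranges of $P_A-P_T$ and $P_A-P_S$ both lie in the range of $\Pi$. Pythagoras' theorem and the triangle inequality now give
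\begin{equation}\label{eq:key}
Q(T)-Q(A)\le\sigma^2\xi^2,\qquad Q(S)-Q(A)\ge\sigma^2(\mu-\xi)_+^2 .
\end{equation}

By \eqref{eq:det}, $\Delta(T)\le\Delta(A)\le p^{C\ell}\Delta(S)$. Hence \eqref{eq:mix} and \eqref{eq:closed} give
\[
\log\frac{m(S)}{m(T)}\le C+C_1\ell\log p+\Lambda,\qquad
\Lambda=\begin{cases}\{Q(T)-Q(S)\}/(2\sigma^2)&\text{(known variance)},\\[2pt]
(n/2+\kappa)\log\{Q(T)/Q(S)\}&\text{(otherwise)},\end{cases}
\]
where $C_1$ does not depend on $M$. In both cases,
\[
\Lambda\le\big(\tfrac12+o(1)\big)\big\{\xi^2-\tfrac12(\mu-\xi)_+^2\big\}.
\]
For known variance this is immediate from \eqref{eq:key}. Otherwise, divide \eqref{eq:key} by $Q(A)=(1+o(1))n\sigma^2$. Then use $\log(1+x)\le x$ for $T$, and $\log(1+x)\ge x/2$ on $[0,1]$ for $S$. The latter applies because $\mu^2=o(n)$.

Fix $\eta\in(0,1/5)$ so small that $t'=t(1+4\eta)(1+\eta)<1$. Using $(\mu-\xi)_+^2\ge\mu^2/2-\xi^2$ and $\xi^2\le(1+\eta)\chi+C$, we obtain
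\[
\Lambda\le(\tfrac12+\eta)\xi^2-\eta(\mu-\xi)_+^2\le(\tfrac12+2\eta)\xi^2-\frac{\eta\mu^2}{2}
\le\frac{t'\chi}{2t}+C-\frac{\eta M}{2}\,\ell\lambda .
\]
Choose $M=2(C_1+2)/\eta$. Since $\lambda\ge\log p$, it follows that
\[
\Ind_\EE\,B(S)^t\le C\,e^{-t\lambda(k+\ell)}\,e^{t'\chi/2}.
\]
Given $x_{j+1},\dots,x_p$, the variable $\chi$ is a quadratic form in the standard Gaussian vector $z$. Its matrix is a diagonal block of $\Pi$, so it has rank at most $k+\ell$ and eigenvalues in $[0,1]$. Therefore
\[
\E[\Ind_\EE B(S)^t]\le C\,e^{-t\lambda(k+\ell)}(1-t')^{-(k+\ell)/2}.
\]
As $k+\ell\ge1$ and $\lambda\ge\log p\to\infty$, this is the claimed bound. \qed

\subsection*{S3. Proof of Proposition \ref{prop:examples}}

The construction of $\EE$ does not involve the hyperparameters, so we work on $\EE$. Note that $\log n=o(\log p)$. Since $b=0$, we have $h=1$ in Lemma \ref{lem:post}.

\emph{(a) and (e).} Let $r_{ij}$ be the cosine of the angle between $x_i$ and $x_j$, for $0\le j<i\le p$. By rotation invariance, these variables are pairwise independent, with density $\asymp\sqrt n\,(1-r^2)^{(n-3)/2}$. Integrating over an interval of length $1/n$ shows that, for fixed $x>0$, the event $nr_{ij}^2\ge x\log p$ has probability at least $p^{-x/2-o(1)}$. By Chebyshev's inequality, with probability tending to one it occurs for some pair with $j=0$ if $x<2$, and for some pair with $j\ge1$ if $x<4$.

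On $\EE$, we have $Q_j(\emptyset)=(1+o(1))n$, $\Delta_j(\{i\})=p^{o(1)}$ and
\[
Q_j(\emptyset)-Q_j(\{i\})=\frac{(x_i^Tx_j)^2}{\|x_i\|^2+U^{(j)}_{ii}}=(1+o(1))\,nr_{ij}^2 .
\]
For such a pair, \eqref{eq:mix}, \eqref{eq:closed} and $\log y\ge1-1/y$ give $B_j(\{i\})\ge e^{-\lambda_j}p^{x/2-o(1)}$. Take $x=3/2$ in (a), and $2\alpha_1<x<4$ in (e).

\emph{(b).} Here $T_1=\{2\}$ and $Q_1(\emptyset)\asymp Q_1(T_1)\asymp n$. So \eqref{eq:closed} gives $B_1(\emptyset)\ge e^{n^2-Cn}$.

\emph{(c) and (d).} Let $\DD$ have the single edge $2\to1$, and take $\bar\kappa=1$. For $|S|\le1$ we have $Q_j(S)\asymp n$. Thus \eqref{eq:shape} shows that $m_j(S)\asymp\kappa_j\,\bar m_j(S)$ for whichever shape $\kappa_j$ is used. Moreover, $\bar m_1(\{2\})\ge cn^{-1/2}\bar m_1(\emptyset)$. The posterior odds of $(\gamma_0,\DD)$ against $(\gamma_0,\DD_0)$ are therefore at least $c\,p^{-3}n^{-1/2}e^n$ in (c), and at least $c\,p^{-3}n^{-1/2}(c/\kappa')^p$ in (d). Both tend to infinity, the second provided $\kappa'\le c/2$. \qed

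\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Barron, A., Schervish, M. J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27, 536--561.

Ben-David, E., Li, T., Massam, H. and Rajaratnam, B. (2016). High dimensional Bayesian inference for Gaussian directed acyclic graph models. arXiv:1109.4371.

Cao, X., Khare, K. and Ghosh, M. (2019). Posterior graph selection and estimation consistency for high-dimensional Bayesian DAG models. \emph{Ann. Statist.} 47, 319--348.

Cao, X. and Lee, K. (2021). Joint Bayesian variable and DAG selection consistency for high-dimensional regression models with network-structured covariates. \emph{Statist. Sinica} 31, 1509--1530. Statements and numbering are those of arXiv:2004.09306.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43, 1986--2018.

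Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.

Lee, K., Lee, J. and Lin, L. (2019). Minimax posterior convergence rates and model selection consistency in high-dimensional DAG models based on sparse Cholesky factors. \emph{Ann. Statist.} 47, 3413--3437.

Marquardt, D. W. (1970). Generalized inverses, ridge regression, biased linear estimation, and nonlinear estimation. \emph{Technometrics} 12, 591--612.

Martin, R., Mess, R. and Walker, S. G. (2017). Empirical Bayes posterior concentration in sparse high-dimensional linear models. \emph{Bernoulli} 23, 1822--1847.

Narisetty, N. N. and He, X. (2014). Bayesian variable selection with shrinking and diffusing priors. \emph{Ann. Statist.} 42, 789--817.

Peterson, C. B., Stingo, F. C. and Vannucci, M. (2016). Joint Bayesian variable and graph selection for regression models with network-structured predictors. \emph{Stat. Med.} 35, 1017--1031.

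Rahnama Rad, K. (2009). Sharp sufficient conditions on exact sparsity pattern recovery. arXiv:0910.0456.

Rossell, D. (2022). Concentration of posterior model probabilities and normalized $L_0$ criteria. \emph{Bayesian Anal.} 17, 565--591.

Walker, S. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.} 32, 2028--2043.

Yang, Y., Wainwright, M. J. and Jordan, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. \emph{Ann. Statist.} 44, 2497--2532.

\endgroup
\end{document}
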